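\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal N}
\newcommand{\sn}[1]{\|#1\|_\bullet}
\newcommand{\so}{\mathsf o}
\newcommand{\sP}{\mathsf p}
\newcommand{\ed}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{The threshold for intervals of Schur idempotent norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the exact point at which the set of norms of idempotent Schur multipliers stops being countable and starts to contain intervals. It is the Schur norm $\tau=1.27\ldots$ of the two-way infinite path with one leaf attached. The set of norms is closed, its limit points below $\tau$ form an increasing sequence from $4/\pi$ to $\tau$, and it contains intervals arbitrarily close to $\tau$. This answers several questions of Levene.
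\end{abstract}
\maketitle

\section{Introduction}

A matrix $B$ with countably many rows and columns is a \emph{Schur multiplier} if entrywise multiplication by $B$ is bounded for the operator norm. We write $\sn B$ for the norm of this map. The map is idempotent exactly when all entries of $B$ are $0$ or $1$, and we then identify $B$ with a bipartite graph on its rows and columns. Let $\N$ be the set of norms of idempotent Schur multipliers.

The bottom of $\N$ is discrete. Livshits~\cite{Liv} found the gap $(1,2/\sqrt3)$, and Levene~\cite{L14} listed the seven smallest elements of $\N$, the last being $\eta_6\approx1.231$. In the other direction, $\N$ is closed under products and bounded suprema~\cite[Remark~5]{KatP}, and Levene~\cite{L26} recently proved that $[t,\infty)\subseteq\N$ for $t=4^{1.85\cdot10^{10}}$.

This raises the problem of locating the transition~\cite[Section~6]{L26}. Let $a_*$ be the infimum of the interior of $\N$. The bounds in~\cite{L26} are $\eta_6\le a_*<4$, and the method used there cannot produce intervals below $2$. We determine $a_*$ and the structure of $\N$ below it. Let $T$ be the tree obtained by attaching one leaf to the two-way infinite path, and put $\tau=\sn T$.

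\begin{theorem}\label{thm:main}
We have $4/\pi<\tau<1.276$, and the following hold.
\begin{enumerate}
\item[(a)] The set $\N$ is closed.
\item[(b)] The limit points of $\N$ in $[0,\tau)$ form a strictly increasing sequence that begins with $4/\pi$ and converges to $\tau$.
\item[(c)] For every $b>\tau$, the set $\N\cap(\tau,b)$ contains a non-empty open interval, all of whose points are norms of forests.
\end{enumerate}
In particular, $a_*=\tau$, and $\N\cap[0,b]$ is countable if and only if $b\le\tau$.
\end{theorem}

This answers Question~6.1(a) and the first two parts of Question~6.3 of~\cite{L26}, which go back to~\cite[Questions~4.8 and~4.9]{L14}. Question~6.4 of~\cite{L26} asks for the least $L$ such that the idempotents that are signed sums of $L$ contractive idempotents realise an interval of norms. Every forest is a sum of two contractive idempotents~\cite[proof of Lemma~4.1]{L26}, so the answer is $2$.

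The closest analogue of Theorem~\ref{thm:main} concerns spectral radii of graphs. Hoffman~\cite{Hoffman} showed that their limit points below $\sqrt{2+\sqrt5}$ form an increasing sequence beginning with $2$, and Shearer~\cite{Shearer} showed that every larger number is a limit point. The number $\sqrt{2+\sqrt5}$ is the spectral radius of the same tree $T$. We borrow from Shearer the idea of growing a caterpillar greedily, and from Jiang and Polyanskii~\cite{JP} the link between limit points and large minimal forbidden subgraphs. Shearer's proof rests on a scalar recursion for eigenvectors, and most of our work goes into finding a substitute for it. We do not prove that $\N$ contains the whole of $[\tau,\infty)$.

\subsection{The graphs}
We describe a \emph{caterpillar} by a word in the letters $\so$ and $\sP$. The letters are the vertices of a path, called the \emph{spine}. A letter $\sP$ is a \emph{base}, to which one leaf is attached, and a letter $\so$ is a \emph{bare} vertex. Thus $T=\so^\infty\sP\so^\infty$. For a finite word $W$, let $\bar W$ be its reversal and let $W^\#=\cdots W\bar WW\bar W\cdots$. Our intervals come from words
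\[A^{n_0}\,\so\so\,A^{n_1}\,\so\so\,A^{n_2}\cdots,\qquad\text{where}\quad A=\so^\ell\sP\so^{2k}\sP\so^\ell.\]
We call $A$ a \emph{cell} and $A^n$ a \emph{run}.

\subsection{Outline of the proof}
Deleting a suitable vertex from a large graph hardly changes its norm. This gives (a). It also shows that $\gamma\in\N$ if there are arbitrarily large minimal graphs of norm at least $\gamma$. Part (b) holds because a large connected graph whose norm is bounded away from $\tau$ from below is, up to repeated rows and columns, a cycle or a path with bounded pieces at its ends.

For (c), we show that $\N$ contains every $\gamma$ slightly below $\nu=\sn{A^\#}$. We attach to each word $L$ a number $x(L)$, its \emph{strength}, which is non-negative exactly when $\sn{L\bar L}\ge\gamma$. There are three steps.
\begin{enumerate}
\item[(P1)] There are cells $A$ with $\nu$ arbitrarily close to $\tau$, for which $\sn{A^\#}$ drops if $A$ loses one bare vertex at one end and gains two at the other. This allows us to insert the defects $\so\so$ late, without reaching norm $\gamma$.
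\item[(P2)] Inside a long run, the strength is almost the only information about $L$ that affects whether an extension of $L$ has norm at least $\gamma$.
\item[(P3)] A late defect magnifies small differences of strength.
\end{enumerate}
Hence we can build a word whose beginning is never forgotten, and this yields large minimal graphs.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains general tools. Section~\ref{sec:below} proves the bounds on $\tau$ and parts (a) and (b). Steps (P1), (P2) and (P3) occupy Sections~\ref{sec:cell}, \ref{sec:runs} and~\ref{sec:proof}, and Section~\ref{sec:questions} lists open questions.

\section{Preliminaries}\label{sec:prelim}

From now on, a \emph{graph} is a countable bipartite graph in which each edge $uv$ has a positive \emph{entry} $a_{uv}$. We put $a_{uv}=0$ for non-edges. The graph is \emph{plain} if all its entries equal $1$. Its norm is the Schur norm of the corresponding matrix, and is the supremum of the norms of its finite connected induced subgraphs. Deleting a repeated row or column, called a \emph{twin}, does not affect the norm~\cite[Section~3]{L14}.

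We have $\sn\Gamma\le\gamma$ if and only if there are Hilbert space vectors $r_v$ with
\begin{equation}\label{eq:vectors}
\|r_v\|^2\le\gamma,\qquad\langle r_u,r_v\rangle=a_{uv}\quad\text{for $u,v$ on opposite sides},
\end{equation}
see~\cite[Theorem~5.1]{Pisier}. The vectors can be taken real. The norms of finite plain paths are less than $4/\pi$ and converge to it~\cite[Theorem~4.2]{L14}. The norms of plain cycles have the same limit~\cite[Example~4.7]{DD}.

\subsection{Weights}
A \emph{weight} is a bounded function $w\ge0$ on the vertices of a graph with bounded degrees and entries. Write $w(X)=\sum_{v\in X}w_v$, and $|w|$ for the total weight. Put
\[Q=[a_{uv}\sqrt{w_uw_v}],\qquad U=\sgn Q,\qquad f_{uv}=Q_{uv}U_{uv}.\]
These symmetric matrices are indexed by all vertices, and $U$ only links opposite sides. Note that $|f_{uv}|\le Q_{uv}$ and $\sum_vf_{uv}=|Q|_{uu}$.

For summable $w$, let $E(w)$ be the trace norm of $Q$. This is $\ell^1$-continuous. By~\cite[Lemma~2.3 and the proof of Lemma~2.5]{L26}, it is concave and homogeneous, hence superadditive, and
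\[\sn\Gamma=\sup_{w\ne0}E(w)/|w|.\]
A weight attaining the supremum is a \emph{maximiser}. A finite graph has a maximiser that shares its symmetries, by concavity. The next lemma is a form of the IMS localisation formula.

\begin{lemma}\label{lem:ims}
Let $w$ be a weight and let $\chi\ge0$ be bounded. If $w$ is summable or $\chi$ has finite support, then
\[0\le\sum_v\chi_v^2|Q|_{vv}-E(\chi^2w)\le\sum_{\text{edges }uv}f_{uv}(\chi_u-\chi_v)^2.\]
Every maximiser for $\Gamma$ satisfies $|Q|_{vv}=\sn\Gamma w_v$ for all $v$.
\end{lemma}

\begin{proof}
Let $D$ be the diagonal matrix of $\chi$. The first inequality follows from $DQD=(D|Q|^{1/2})U(|Q|^{1/2}D)$. The second follows from
\begin{equation}\label{eq:test}
E(\chi^2w)\ge\tr(UDQD)=2\sum_{\text{edges }uv}f_{uv}\chi_u\chi_v.
\end{equation}
For the last statement, take $\chi=1+s\delta_v$ and let $s\to0$ from both sides.
\end{proof}

\begin{lemma}\label{lem:light}
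A plain graph with $n$ vertices has a vertex whose deletion lowers the norm by at most $2/\sqrt n$.
\end{lemma}

\begin{proof}
Take a maximiser with $|w|=1$ and a vertex with $w_v\le1/n$. The part of $Q$ in row and column $v$ has trace norm at most $2\sqrt{w_v}$.
\end{proof}

\begin{lemma}\label{lem:decay}
The following hold for plain graphs of bounded degree.
\begin{enumerate}
\item[(a)] Let $w$ be a weight with $|Q|_{vv}=\gamma w_v$ for all $v$, where $\gamma\ge4/\pi+\delta$ and $\delta>0$. Let $P$ be a finite induced path of vertices of degree at most $2$. The vertices of $P$ at distance at least $i$ from its complement have total weight at most $Ce^{-ci}w(P)$, where $C,c>0$ depend only on $\delta$.
\item[(b)] A finite graph with finitely many rays attached has a maximiser if its norm exceeds $4/\pi$.
\item[(c)] Join two disjoint rooted graphs by a path of length $m$ between their roots. As $m\to\infty$, the norm tends to the larger of the two norms obtained by attaching a ray to either graph at its root.
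\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m_i$ be the weight in question. For $i\ge2$, Lemma~\ref{lem:ims} applied to the indicator function of these vertices gives $\delta m_i\le m_{i-1}-m_{i+1}$. Hence $m_{i+1}\le m_{i-1}/(1+\delta)$.

(b) By (a), normalised maximisers for the finite truncations have an $\ell^1$-convergent subsequence.

(c) The proposed limit is at least $4/\pi$, and is a lower bound for the limit inferior. If a finite induced subgraph containing the path has norm at least $4/\pi+\delta$, then by (a), deleting a middle edge of the path changes $E$ at a normalised maximiser by an amount exponentially small in $m$.
\end{proof}

\subsection{Trees}
For a weight on a finite forest $F$, let
\[Z_F(t)=\det(1+itQ)=\sum_M\prod_{uv\in M}t^2Q_{uv}^2,\]
where $M$ runs over the matchings. The spectrum of $Q$ is symmetric, which gives Coulson's formula~\cite{Coulson}
\begin{equation}\label{eq:coulson}
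E(w)=\frac2\pi\int_0^\infty t^{-2}\log Z_F(t)\,dt.
\end{equation}
Thus on a forest, both $E(w)$ and the norm are non-decreasing in each entry and jointly convex in the logarithms of the entries.

For a tree with root $v$, define its \emph{root function} $g(t)=w_v\bigl((1+t^2Q^2)^{-1}\bigr)_{vv}$. For a finite tree $F$ this is $w_vZ_{F-v}/Z_F$. Note that $0\le g\le w_v=g(0)$. For a bounded function $h\ge0$, put
\[I(h)=\frac2\pi\int_0^\infty t^{-2}\log(1+t^2h(t))\,dt.\]
We use the usual recursions for matchings~\cite{HL}. Suppose that the branches at $v$ have trace norms $E_i$ and root functions $g_i$, and are attached by entries $a_i$. Then
\begin{equation}\label{eq:vertex}
g=\frac{w_v}{1+t^2w_vh},\qquad E=\sum_iE_i+I(w_vh),\qquad\text{where }h=\sum_ia_i^2g_i.
\end{equation}
If the roots $u,v$ of two trees are joined by an edge with entry $a$, then
\begin{equation}\label{eq:edge}
E=E_1+E_2+I(h),\qquad f_{uv}=\frac2\pi\int_0^\infty\frac{h\,dt}{1+t^2h},\qquad\text{where }h=a^2g_1g_2.
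\end{equation}
The formula for $f_{uv}$ comes from differentiating in $a$. By truncation, \eqref{eq:vertex} and the formula for $E$ in~\eqref{eq:edge} extend to summable weights on infinite trees.

If $h$, $\phi$ and $\psi$ are bounded by a fixed constant, then differentiating the integrand gives
\begin{equation}\label{eq:mixed}
\begin{gathered}
|I(e^\phi h)-I(h)|\le C\|\phi\|_\infty,\\
|I(e^{\phi+\psi}h)-I(e^\phi h)-I(e^\psi h)+I(h)|\le C\|\phi\|_\infty\|\psi\|_\infty.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:active}
A maximiser $w$ for a plain tree of norm $\gamma<\sqrt2$ is positive at every vertex of degree at least $2$.
\end{lemma}

\begin{proof}
The support contains an edge, and the vertices of degree at least $2$ form a subtree. So if the lemma fails, there is a path $v,x,y$ with $w_v>0=w_x$. Let $g_v$ be the root function of the branch at $x$ containing $v$, and let $\mu$ be the spectral measure of $Q$ at $v$. By Jensen's inequality,
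\[\frac2\pi\int_0^\infty g_v\,dt=w_v\int\frac{d\mu(\lambda)}{|\lambda|}\ge\frac{w_v}{|Q|_{vv}}=\frac1\gamma.\]

If $w_y>0$, give $x$ a small weight $s$. By~\eqref{eq:vertex}, $E$ increases by at least $I(s(g_v+g_y))\ge2s/\gamma-o(s)$. By maximality the increase is at most $\gamma s$, so $\gamma^2\ge2$.

If $w_y=0$, give $x$ and $y$ the weights $s$ and $s/\gamma^2$. Now $E$ increases by at least $I(sg_v+s^2/\gamma^2)$. Split this integral at a large constant, keeping the first summand for small $t$ and the second for large $t$. The increase is then seen to be at least $s/\gamma+2s/\gamma-o(s)$. It is at most $s(\gamma+1/\gamma)$, so again $\gamma^2\ge2$.
\end{proof}

The next lemma is a chessboard estimate in the sense of~\cite{FILS}. See~\cite{LN} for the use of reflection positivity with energies of chains.

\begin{lemma}\label{lem:chess}
Cut a caterpillar, with arbitrary entries, at spine edges into consecutive pieces $W_0,\dots,W_m$. Give each end of each cut edge a positive label, so that the entry of the edge is the geometric mean of its two labels. Form $\widetilde W_i$ by repeatedly reflecting $W_i$ across its cut edges, using its own labels as the entries of these edges. For an end piece there is just one reflection. Then every summable weight satisfies
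\[E(w)\le\sum_i\sn{\widetilde W_i}\,w(W_i).\]
\end{lemma}

\begin{proof}
By continuity, assume that the caterpillar is finite and $w>0$. Sort the matchings by the cut edges that they use. A cut edge $uv$ with labels $\alpha,\alpha'$ contributes $(t\alpha w_u)(t\alpha'w_v)$, and we assign one factor to each piece. This gives
\[Z=\xi_0^TM_1\cdots M_{m-1}\xi_m\le\|\xi_0\|\,\|M_1\|\cdots\|M_{m-1}\|\,\|\xi_m\|,\]
where the vectors $\xi_i\in\mathbb R^2$ and the $2\times2$ matrices $M_i$ depend only on $t$ and the weighted, labelled piece $W_i$.

For an end piece, $\|\xi_i\|^2=Z_{\widetilde W_i}$. For another piece, $M_iM_i^T$ has positive entries, and a diagonal entry of its $n$th power is the matching sum $Z_{2n}$ of $2n$ consecutive copies in $\widetilde W_i$. Hence $\log\|M_i\|=\lim\frac1{2n}\log Z_{2n}$. Now apply~\eqref{eq:coulson} and Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:periodic}
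For every finite word $W$, there is a weight $w$ on $W^\#$, invariant under the reflections between adjacent copies, such that $w(W)=1$ and $|Q|_{vv}=\sn{W^\#}w_v$ for all $v$. Its restriction to $n$ consecutive copies has $E=n\sn{W^\#}+O(1)$.
\end{lemma}

\begin{proof}
For an invariant weight, put $\mathcal E(w)=\sum_{v\in W}|Q|_{vv}$. By Lemma~\ref{lem:ims}, its restriction to $n$ copies has $E=n\mathcal E(w)+O(1)$. So $\mathcal E(w)\le\sn{W^\#}w(W)$. Conversely, let $w'$ have finite support, and let $w$ be the sum of its images under the group generated by the reflections. Then $w(W)=|w'|$, and $\mathcal E(w)\ge E(w')$ by superadditivity. Thus the maximum of $\mathcal E$ subject to $w(W)=1$ is $\sn{W^\#}$. At a maximum, the identity for $|Q|_{vv}$ follows as in Lemma~\ref{lem:ims}, by varying the whole orbit of $v$.
\end{proof}

\section{Norms below the threshold}\label{sec:below}

\begin{proposition}\label{prop:tau}
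We have $4/\pi<\tau<1.276$.
\end{proposition}

\begin{proof}
Identify the spine of $T$ with $\mathbb Z$, with base $0$. The constant weight $1$ on the spine has $|Q|_{vv}=4/\pi$. By Lemma~\ref{lem:ims}, the weight $w_i=(1-|i|/n)_+^2$ has $E(w)\ge\frac4\pi|w|-\frac2n$. Its root function at $0$ tends pointwise to $g=(1+4t^2)^{-1/2}$. Since $\int_0^\infty g=\infty$, there is $s>0$ with $I(sg)>2s$. Giving the leaf weight $s$ and taking $n$ large proves that $\tau>4/\pi$.

For the upper bound, work in $L^2$ of the circle with normalised measure. Let $\alpha=0.1$ and $h(\theta)=2\max\{|\cos\theta|,\sin\alpha\}$. Assign the function $h^{1/2}e^{in\theta}$ to even $n$, the function $2\cos\theta\,h^{-1/2}e^{in\theta}$ to odd $n$, and $h^{-1/2}$ to the leaf. These have the inner products required in~\eqref{eq:vectors}. Their squared norms are $4/\pi$ times
\begin{gather*}
\cos\alpha+\alpha\sin\alpha<1.0050,\qquad\tfrac12\bigl(\cos\alpha+\tfrac\alpha{\sin\alpha}\bigr)<0.9984,\\
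\tfrac14\bigl(\tfrac\alpha{\sin\alpha}+\log\cot\tfrac\alpha2\bigr)<0.9992,
\end{gather*}
respectively. Rescaling the two sides gives $\tau\le\frac4\pi\sqrt{1.0050\cdot0.9992}<1.276$.
\end{proof}

\begin{proposition}\label{prop:closed}
The set $\N$ is closed.
\end{proposition}

\begin{proof}
Let $b>0$ lie outside $\N$. Direct sums show that $\N$ is closed under bounded suprema, so $(a,b]\cap\N=\emptyset$ for some $a<b$. Every plain graph of norm greater than $a$ has a minimal finite induced subgraph with this property. By Lemma~\ref{lem:light}, this subgraph has at most $4/(b-a)^2$ vertices. There are finitely many such subgraphs, and each has norm greater than $b$. So $\N$ misses a neighbourhood of $b$.
\end{proof}

\begin{lemma}\label{lem:structure}
For every $\gamma<\tau$ there is $M$ with the following property. A finite connected twin-free plain graph of norm at most $\gamma$ has at most $M$ vertices, or is a cycle, or consists of two disjoint graphs with at most $M$ vertices each, joined by a path.
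\end{lemma}

\begin{proof}
We first bound the degrees. For each $d$, a $0$--$1$ matrix with sufficiently many distinct rows contains, up to permutations, the identity matrix $I_d$, its complement, or the triangular $d\times d$ matrix of ones~\cite{DOOV,BB}. Apply this to the neighbours of a vertex $v$. The norms of the last two matrices tend to $2$ and $\infty$~\cite{BCD,KP}. In the first case, $v$ adds a column of ones to $I_d$. The weights $1/d$ on the rows, $1/2$ on $v$ and $1/(2d)$ on the other columns give norm at least $\sqrt2(1-\frac1{2d})$. Since $\tau<\sqrt2$, the degrees are bounded.

Choose $m$ with $\sn{\so^m\sP\so^m}>\gamma$, and let $n=m+3$. We claim that the midpoint of every geodesic $v_{-n},\dots,v_n$ has degree $2$. By the choice of $m$, a vertex off the geodesic that is adjacent to some $v_i$ with $|i|\le3$ has a second neighbour on it. It then has exactly two, and they are two steps apart. So if $v_0$ has a third neighbour $x$, we may assume that $x$ is adjacent to $v_2$. Replacing $v_1$ by $x$ gives another geodesic. Any neighbour $y\ne v_0,v_2$ of $v_1$ is adjacent to exactly one of $v_{-1}$ and $v_3$, and the second geodesic then forces $y$ to be adjacent to $x$. By symmetry, $x$ and $v_1$ are twins. This proves the claim.

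A sufficiently large graph of our class has a geodesic of length $6n$, and hence $4n$ consecutive vertices of degree $2$. Unless the graph is a cycle, extend them to a maximal path $p_1,\dots,p_s$ of vertices of degree $2$. Let $u$ be the other neighbour of $p_1$, so that $\deg u\ne2$, and delete the edge $up_1$. In the remaining graph, $p_1,\dots,p_{3n}$ are at distance more than $n$ from $u$. If some vertex were at distance exactly $n$, then $u$ would be the midpoint of a geodesic from this vertex to $p_n$ in the original graph. Hence the component of $u$ has radius less than $n$ and misses the path. The same holds at the other end.
\end{proof}

Let $\tau_k=\sn{\so^k\sP\so^\infty}$. Clearly $\tau_k\to\tau$, and
\begin{equation}\label{eq:tauk}
\tau_k<\tau\qquad\text{for all }k.
\end{equation}
Otherwise Lemma~\ref{lem:decay}(b) would give a maximiser for $T$ vanishing on part of the spine, contrary to Lemma~\ref{lem:active}.

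\begin{proposition}\label{prop:below}
Theorem~\ref{thm:main}(b) holds.
\end{proposition}

\begin{proof}
Let $\gamma<\tau$. By Lemmas~\ref{lem:structure} and~\ref{lem:decay}(c), the set $\N\cap[0,\gamma]$ lies in the closure of the union of a finite set and finitely many convergent sequences, each with limit at least $4/\pi$. So $\N$ has finitely many limit points below $\gamma$, and none below $4/\pi$. Paths show that $4/\pi$ is a limit point. Each $\tau_k$ is also a limit point, since the finite truncations of $\so^k\sP\so^\infty$ have strictly smaller norms by Lemma~\ref{lem:active}. Now use~\eqref{eq:tauk}.
\end{proof}

\section{Cells near the threshold}\label{sec:cell}

For $k,\ell\ge1$, put
\[H_\ell=\so^\ell\sP\so^k,\qquad A_\ell=H_\ell\bar H_\ell,\qquad A'_\ell=H_{\ell-1}\bar H_{\ell+2}.\]
Let $\nu_\ell=\sn{H_\ell^\#}=\sn{A_\ell^\#}$ and $\nu'_\ell=\sn{(A'_\ell)^\#}$. This section proves (P1) in the following form.

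\begin{proposition}\label{prop:cell}
For every $b>\tau$ there are $k$ and $\ell$ such that
\[\tau<\nu_\ell<b,\qquad\nu_{\ell+1}<\nu_\ell,\qquad\nu'_\ell<\nu_\ell,\]
and the weight of Lemma~\ref{lem:periodic} on $H_\ell^\#$ is everywhere positive.
\end{proposition}

Let $T^+$ be $T$ with the entry $\sqrt{10/9}$ on the edge to its leaf. A maximiser for $T$ is positive at both ends of this edge, since $\tau>4/\pi$. So $\sn{T^+}>\tau$ by~\eqref{eq:edge}. Let
\[S=\so^\infty\sP\so^{2k}\sP\so^\infty,\qquad\beta=\sn S\ge\tau.\]
By Lemma~\ref{lem:decay}(c), we can fix $k$ so large that $\beta<\min\{b,\sqrt2,\sn{T^+}\}$.

\begin{lemma}\label{lem:tail}
Every maximiser $w$ for $S$ is positive and symmetric about the central edge. Moreover, there is $c>0$ such that the weight outside the central copy of $A_\ell$ is at least $c(2/3)^\ell$ for all $\ell$.
\end{lemma}

\begin{proof}
The weight is positive on the spine by Lemma~\ref{lem:active}. Let $g_1,g_2$ be the root functions of the two halves. Doubling either half gives a weight on $S$, so maximality and~\eqref{eq:edge} give $I(g_1^2)+I(g_2^2)\le2I(g_1g_2)$. Since
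\[(1+t^2g_1^2)(1+t^2g_2^2)=(1+t^2g_1g_2)^2+t^2(g_1-g_2)^2,\]
we get $g_1=g_2$. By~\eqref{eq:vertex}, this function determines successively the weights up to the base, and then $w_{\rm leaf}+g_{\rm ray}$.

The matrix $Q$ of the ray has no kernel. Indeed, a kernel vector would have modulus proportional to $w_v^{-1/2}$ on alternate vertices, and $w$ is summable. So $g_{\rm ray}(t)\to0$ as $t\to\infty$. Thus $w_{\rm leaf}$ and $g_{\rm ray}$ are determined separately, and so are the weights on the ray. Hence $w$ is symmetric. The leaves have positive weight because $\beta>4/\pi$.

Let $p_0$ be the right leaf and $q_0$ its base, and let $p_1,q_1,p_2,q_2,\dots$ be the ray beyond it. The vectors $r_v=w_v^{-1/2}(|Q|+Q)^{1/2}\delta_v$ satisfy~\eqref{eq:vectors} with $\|r_v\|^2=\beta$. Put
\[z_j=\sum_{i=0}^j(-1)^ir_{p_i},\qquad\Sigma_j=\sum_{i=0}^j\frac1{w_{p_i}}.\]
For $v$ on the side of $q_j$, we have $\langle z_j,r_v\rangle=(-1)^j\delta_{v,q_j}$. So $(-1)^jz_j$ represents a new leaf at $q_j$. If $\|z_j\|^2\le0.9\beta$ for infinitely many $j$, then~\eqref{eq:vectors} gives $\sn{T^+}\le\beta$, which is false. Hence $\|z_j\|^2>0.9\beta$ for large $j$. Since $\|z_{j+1}-z_j\|^2=\beta$, it follows that
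\begin{equation}\label{eq:49}
\langle z_j,z_{j+1}\rangle\ge\tfrac49\|z_{j+1}\|^2\qquad\text{for large }j.
\end{equation}

We now bound the same inner product from above. We have $\langle z_i,z_j\rangle=\langle|Q|\psi_i,\psi_j\rangle$, where $\psi_j=\sum_{i\le j}(-1)^iw_{p_i}^{-1/2}\delta_{p_i}$ satisfies $Q\psi_j=(-1)^jw_{q_j}^{1/2}\delta_{q_j}$. Therefore
\[\langle z_i,z_j\rangle=\frac2\pi\int_0^\infty\phi_{ij}\,dt,\qquad\phi_{ij}=(-1)^{i+j}\sqrt{w_{q_i}w_{q_j}}\,\bigl((1+t^2Q^2)^{-1}\bigr)_{q_iq_j}.\]
For a spine vertex $v$, let $g_v$ be the root function of the part of $S$ up to and including $v$, with its leaf if it has one. Between vertices on the same side, $(1+t^2Q^2)^{-1}$ agrees with $(1+itQ)^{-1}$. Cramer's rule on finite truncations and~\eqref{eq:vertex} give
\[\frac{\phi_{j,j+1}}{\phi_{j+1,j+1}}=t^2g_{q_j}g_{p_{j+1}}=\frac{t^2g_{q_j}}{1/w_{p_{j+1}}+t^2g_{q_j}}.\]
Also $t^2g_{q_0}\le1/w_{p_0}$ and $t^2g_{q_j}\le1/g_{p_j}=1/w_{p_j}+t^2g_{q_{j-1}}$. So $t^2g_{q_j}\le\Sigma_j$, and the ratio above is at most $\Sigma_j/\Sigma_{j+1}$. By~\eqref{eq:49}, we have $\Sigma_{j+1}\le\frac94\Sigma_j$ for large $j$. Hence $w_{p_j}\ge1/\Sigma_j\ge c(2/3)^{2j}$.
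\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
Put $d_\ell=\nu_\ell-\beta$. Cut $S$ into $A_\ell$ and two rays, and apply Lemma~\ref{lem:chess} with all labels $1$ to a maximiser with $|w|=1$. This gives $\beta\le\nu_\ell w(A_\ell)+\frac4\pi(1-w(A_\ell))$. By Lemma~\ref{lem:tail},
\[d_\ell\ge c(2/3)^\ell.\]

Let $W$ be $A_\ell$ or $A'_\ell$, and let $w$ be the weight of Lemma~\ref{lem:periodic} on $W^\#$. Since $\sn{W^\#}\ge\sn W\to\beta$, Lemma~\ref{lem:decay}(a) shows that $w|_W$ decays exponentially away from the two bases, uniformly for large $\ell$. By Lemma~\ref{lem:ims},
\[\beta\ge E(w|_W)\ge\sn{W^\#}-Ce^{-c\ell}.\]
For $W=A_\ell$ we get $d_\ell\le Ce^{-c\ell}$. For $W=A'_\ell$, the weights $w|_W$ form a precompact set in $\ell^1(S)$, and their limits as $\ell\to\infty$ are maximisers. These are symmetric, so each of the two pieces $H_{\ell-1}$ and $\bar H_{\ell+2}$ has weight $\frac12+o(1)$. Cut a long stretch of $W^\#$ into such pieces. Lemma~\ref{lem:chess} gives
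\begin{equation}\label{eq:half}
\nu'_\ell-\beta\le\bigl(\tfrac12+o(1)\bigr)(d_{\ell-1}+d_{\ell+2}).
\end{equation}

We choose $\ell$ by the method of P\'olya peaks. The number $r=\limsup d_\ell^{1/\ell}$ lies in $[\frac23,1)$, so $1/r+r^2<2$. Choose $0<r_1<r<r_2<1$ with $1/r_1+r_2^2<2$. For $M>0$, let $\ell$ maximise $d_\ell\min\{r_1^{-\ell},Mr_2^{-\ell}\}$. The maximum exists, and $\ell\to\infty$ as $M\to\infty$. At this $\ell$,
\[d_{\ell-1}\le d_\ell/r_1,\qquad d_{\ell+1}\le r_2d_\ell,\qquad d_{\ell+2}\le r_2^2d_\ell.\]
With~\eqref{eq:half}, this gives all the required inequalities for large $M$.

Finally, the support of the weight on $H_\ell^\#$ induces a graph of norm $\nu_\ell>\beta$. Suppose that the weight vanishes somewhere, and hence on a whole orbit. Then each component of its support embeds in $S$ or in $\so^k\sP\so^{2\ell}\sP\so^k$. The norm of the latter tends to $\tau_k<\beta$ by Lemma~\ref{lem:decay}(c) and~\eqref{eq:tauk}. This is a contradiction for large $\ell$.
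\end{proof}

\section{Long runs}\label{sec:runs}

Until the end of Section~\ref{sec:proof}, fix $k$ and $\ell$ as in Proposition~\ref{prop:cell}, and write $A=A_\ell$ and $\nu=\nu_\ell$. Let $w^0$ be the positive periodic weight given there. We call it the \emph{flat} weight. The constants $C,c>0$ and $\rho\in(0,1)$ depend only on $A$ and may change from line to line. We write $\asymp$ for equality up to a constant factor.

Caterpillars called $L$, $L'$, $R$ or $W$ are finite and may have arbitrary entries on the spine. They are rooted at their last spine vertex. We write $L\ed\sigma W$ for the concatenation in which the joining edge has entry $e^{\sigma/2}$, so that $LW=L\ed0W$. A run always has entries $1$. Negative powers of $A$ denote deletion of cells.

\subsection{Rigidity of the flat weight}

\begin{lemma}\label{lem:local}
Suppose that two weighted caterpillars end in the same stretch of the word $A^\#$, with spine $v_m,\dots,v_1$. Suppose that on this stretch both weights are $\asymp w^0$ and all entries are $\asymp1$. Let $\phi_i$ be the largest absolute difference between the logarithms of corresponding weights or entries at $v_i$, its leaf and the edge $v_iv_{i-1}$. Then the root functions satisfy
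\[\|\log(g/g')\|_\infty\le C\sum_{i\le m}\rho^i\phi_i+C\rho^m.\]
\end{lemma}

\begin{proof}
By~\eqref{eq:vertex}, the root functions at successive spine vertices satisfy
\[1/g_i=1/w_{v_i}+t^2(a^2g_{i+1}+w_{\rm leaf}),\]
where $w_{\rm leaf}=0$ at a bare vertex. In logarithmic variables all partial derivatives are bounded, and the derivative in $g_{i+1}$ has modulus at most $1$. At a base $v_i$ with $i<m$, we have $a^2g_{i+1}\le Cw_{\rm leaf}$. There the derivative has modulus at most a constant less than $1$, and $g_i\asymp g'_i$. Bases occur at bounded intervals, so the estimate follows by iteration.
\end{proof}

By~\eqref{eq:vertex} and~\eqref{eq:edge}, the numbers $\log f_{uv}$ obey the corresponding two-sided estimate. In particular, for the flat weight on a run whose ends recede to infinity, the root functions and the numbers $f_{uv}$ converge. Let $f^0_{uv}>0$ be the limits, and put $\theta^0_{uv}=f^0_{uv}/w^0_u$. These ratios are unchanged if $w^0$ is rescaled.

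\begin{lemma}\label{lem:rigid}
Let $n$ be large and $|\sigma|\le1/n$. Let $\Gamma$ be a finite caterpillar of norm at most $\nu$ that contains the stretch $A^n\ed\sigma A^n$. Call the $\lfloor n/2\rfloor$ cells on each side of the marked edge the \emph{middle}. There are numbers $\theta_{uv}$, indexed by the ordered pairs of adjacent vertices in the middle, with the following properties.
\begin{enumerate}
\item[(a)] Every weight $w$ on $\Gamma$ satisfies
\[\sum_{u,v:\,w_u>0}\frac{(w_u\theta_{uv}-f_{uv})^2}{w_u}\le C\bigl(\sn\Gamma|w|-E(w)\bigr).\]
\item[(b)] We have $\sum(\theta_{uv}-\theta^0_{uv})^2\le C/n$.
\item[(c)] A maximiser satisfies $w_u\theta_{uv}=f_{uv}=w_v\theta_{vu}$. Either it vanishes on the middle, or a multiple of it is $\asymp w^0$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take vectors as in~\eqref{eq:vectors} with $\gamma=\sn\Gamma$. For each $v$ in the middle, there is a vector $\hat r_v$ with $\|\hat r_v\|\le C$ and $\langle\hat r_v,r_y\rangle=\delta_{vy}$ for all $y$ on the side of $v$. For a base, use the vector of its leaf. A bare vertex is at even distance from one of the two bases that enclose it. Use an alternating combination of the vectors at every second vertex on the path to the leaf of that base, as in Lemma~\ref{lem:tail}. For a leaf, take the vector of its base and subtract $\hat r_y$ for both spine neighbours $y$ of the base.

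Put $\theta_{uv}=a_{uv}\langle r_u,\hat r_v\rangle$. Given $w$, let $d_u=\sqrt{w_u}\,r_u-\sum_yU_{uy}\sqrt{w_y}\,r_y$. Since $U$ is a contraction that only links opposite sides,
\[\sum_u\|d_u\|^2\le2\sum_uw_u\|r_u\|^2-2\tr(UQ)\le2\bigl(\sn\Gamma|w|-E(w)\bigr).\]
Also $w_u\theta_{uv}-f_{uv}=a_{uv}\sqrt{w_u}\langle d_u,\hat r_v\rangle$. This proves (a).

(b) Apply (a) to $\chi^2w^0$, where $\chi=1$ on the central three quarters of the stretch and $\chi$ falls linearly to $0$ at its ends. The right side is at most $C/n$ by Lemma~\ref{lem:ims}, since the marked edge changes $E$ by $O(|\sigma|)$. By Lemma~\ref{lem:local}, this weight has $f_{uv}/w_u=\theta^0_{uv}+O(1/n)$ in the middle.

(c) The identities follow from (a). By (b), all $\theta_{uv}\asymp1$, so $w$ is either zero or positive throughout the middle. In the latter case, $\xi=\log(w/w^0)$ satisfies
\begin{equation}\label{eq:grad}
|\xi_u-\xi_v|\le C\bigl(|\theta_{uv}-\theta^0_{uv}|+|\theta_{vu}-\theta^0_{vu}|\bigr).
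\end{equation}
So $\xi$ has bounded oscillation, by (b) and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:short}
We have $\sn{A^m}\le\nu-c/m^2$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Place a maximiser for $A^m$ with $|w|=1$ at the centre of $A^{2n}$. Apply Lemma~\ref{lem:rigid}(a), (b) and the Cauchy--Schwarz inequality, and let $n\to\infty$. Since $f_{uv}=f_{vu}$, we obtain
\[\sum_{uv}f^0_{uv}\bigl|w_u/w^0_u-w_v/w^0_v\bigr|\le C(\nu-\sn{A^m})^{1/2}.\]
As $w$ vanishes outside $A^m$, the left side is at least $c\max w\ge c/m$.
\end{proof}

\subsection{Strength}
Let $\gamma=\nu-\eps$, where $\eps>0$ is sufficiently small in terms of $A$. Let $f^0$ be the value of $f^0_{uv}$ on an edge between two cells, and put
\[N=\lceil\eps^{-1/4}\rceil,\qquad K=\lceil\eps^{-1/20}\rceil,\qquad\Delta=\eps\,w^0(A)/f^0,\qquad\omega=\eps^{9/5}.\]
These choices ensure that $K^3\eps^2=o(\omega)$, $\omega=o(N\Delta^2)$ and $\Delta=o(N^{-2})$. Write $\Phi(w)=E(w)-\gamma|w|$.

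\begin{definition}
A graph is \emph{supercritical} if its norm is at least $\gamma$, and \emph{subcritical} otherwise. The \emph{strength} of $L$ is
\[x(L)=\sup\{y:L\ed{-2y}\bar L\text{ is supercritical}\}\in(-\infty,\infty].\]
\end{definition}

Thus $L\ed{-2y}\bar L$ is supercritical exactly when $y\le x(L)$, and $x(L)$ is finite exactly when $L$ is subcritical. By the remark after~\eqref{eq:coulson}, the function $\sigma\mapsto x(L\ed\sigma W)$ is non-decreasing and convex.

The key step towards (P2) is that strength can be witnessed by weights that are flat near the root.

\begin{lemma}\label{lem:flat}
Let $L$ end in $A^N$, and let $y\le x(L)$ with $|y|\le100\Delta$. Suppose that $LA^{-K}$ is subcritical. Then $\Gamma=L\ed{-2y}\bar L$ has a symmetric weight that is flat on the $K$ cells on each side of the central edge and satisfies $\Phi\ge-CK^3\eps^2$.
\end{lemma}

\begin{proof}
Decrease the entries of the two edges that join $A^N\ed{-2y}A^N$ to the rest of $\Gamma$. When they reach $0$, the graph is subcritical by Lemma~\ref{lem:short}. Since $\Phi$ is monotone in the entries, we may therefore assume that $\sn\Gamma=\gamma$. A symmetric maximiser $w$ cannot vanish on the middle, since $LA^{-K}$ is subcritical. By Lemma~\ref{lem:rigid}(c), we may assume that $w\asymp w^0$ there.

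Number the cells $1,2,\dots$ outwards from the centre. Let $\xi=\log(w/w^0)$, let $\alpha_j$ be the oscillation of $\xi$ on cells $j$ and $j+1$, and for $2K\le m\le3K$ put
\[G_m=K^3\eps^2+\sum_{j\le m}\alpha_j^2,\qquad b_m=\sum_{j\le5K}\rho^{|j-m|}\alpha_j.\]
Here $\rho$ is fixed so that Lemma~\ref{lem:local} holds with distances counted in cells. Let $\lambda$ be the value of $e^\xi$ at some vertex of cell $m$. Let $w^{(m)}$ equal $\lambda w^0$ on the central $2m$ cells and $w$ elsewhere. We claim that
\begin{equation}\label{eq:loss}
cG_m-C(b_m^2+K^3\eps^2)\le-\Phi(w^{(m)})\le C\bigl(b_m^2+\eps K^{3/2}G_m^{1/2}\bigr).
\end{equation}

For the upper bound, let $J$ and $J^0$ be the weights $w$ and $\lambda w^0$ on the central $2m$ cells. Let $O$ be the part of $\Gamma$ to their left with weight $w$, and let $O^0$ be a very long run with weight $\lambda w^0$. Write $E(O,J)$ for the trace norm of $OJ\bar O$, and similarly for the other three combinations. By~\eqref{eq:edge},
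\[E(O,J)=2E(O)+E(J)+I(g_Og_J)+I(g_Og_{OJ}).\]
By Lemma~\ref{lem:local}, replacing $g_{OJ}$ by $g_J$ costs $O(\rho^K)$ in each combination. The same lemma bounds $\log(g_O/g_{O^0})$ and $\log(g_J/g_{J^0})$ by $C(b_m+\rho^K)$. So~\eqref{eq:mixed} gives
\[E(O,J)-E(O,J^0)\le E(O^0,J)-E(O^0,J^0)+C(b_m^2+\rho^K).\]

On the central $2m$ cells we have $|\xi-\log\lambda|\le D$, where $D=C(KG_m)^{1/2}$. By~\eqref{eq:edge}, \eqref{eq:mixed} and Lemma~\ref{lem:local}, resetting the central entry to $1$ changes $E(O^0,J)-E(O^0,J^0)$ by at most $C\eps D$. After this change, $O^0J^0\bar O^0$ is a run with weight $\lambda w^0$. As its length grows, $|Q|_{vv}\to\nu\lambda w^0_v$ on the central cells, by strong convergence. The first inequality of Lemma~\ref{lem:ims} therefore bounds the difference by $\nu(|J|-|J^0|)+o(1)$. Since $\Phi(w)=0$, we conclude that
\[-\Phi(w^{(m)})\le\eps(|J|-|J^0|)+C(b_m^2+\rho^K+\eps D).\]
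As $|J|-|J^0|\le CKD$, this is the upper bound in~\eqref{eq:loss}.

For the lower bound, apply Lemma~\ref{lem:rigid}(a) to $w^{(m)}$. By Lemma~\ref{lem:local}, the ratios $f_{uv}/w_u$ for this weight on cell $j\le m$ are $\theta^0_{uv}+O(\rho^{m-j}b_m+\eps)$. So the sum of $(\theta_{uv}-\theta^0_{uv})^2$ over the central $2m$ cells is at most $C(-\Phi(w^{(m)})+b_m^2+K\eps^2)$. Now use~\eqref{eq:grad} and $\alpha_m\le b_m$. This proves~\eqref{eq:loss}, which implies that
\begin{equation}\label{eq:hole}
G_m\le C(b_m^2+K^3\eps^2).
\end{equation}

It remains to choose $m$. By Lemma~\ref{lem:rigid}(b) and~\eqref{eq:grad}, we have $\sum_{j\le5K}\alpha_j^2\le C/N$, so the non-decreasing sequence $G_m$ lies in $[\eps^2,1]$. Since $\log(1/\eps)=o(\sqrt K)$, it at most doubles on some interval of length $\sqrt K$ in $[2K,3K]$. Average the inequality $b_m^2\le C\sum_j\rho^{|j-m|}\alpha_j^2$ over the middle third of this interval. We find $m$ with
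\[b_m^2\le CK^{-1/2}G_m+C\rho^{\sqrt K/3}=o(G_m).\]
For this $m$, \eqref{eq:hole} gives $G_m\le CK^3\eps^2$. By~\eqref{eq:loss}, the weight $w^{(m)}/\lambda$ is as required.
\end{proof}

\begin{proposition}\label{prop:glue}
\begin{enumerate}
\item[(a)] If $x(L)+x(R)+\sigma<0$, then $L\ed\sigma\bar R$ is subcritical.
\item[(b)] Let $L$ and $R$ end in $A^N$, with $x(L)\ge y$ and $x(R)\ge y'$. Let $|y|,|y'|,|\sigma|\le100\Delta$ and $|j|,|j'|\le100$. If
\[y+y'+\sigma+(j+j')\Delta\ge\omega,\]
then $LA^j\ed\sigma A^{j'}\bar R$ is supercritical.
\item[(c)] For $L$, $y$ and $j$ as in (b), we have $x(LA^j)\ge y+j\Delta-\omega$.
\item[(d)] Let $L$ end in $A^N$ and let $W$ begin with $A^N$. Let $|x(L)|,|\sigma|\le10\Delta$ and $|j|\le10$. If $L'$ and $\sigma'$ satisfy $x(L')+\sigma'\le x(L)+\sigma+j\Delta-\omega$, then
\[x(L'\ed{\sigma'}W)\le x(L\ed\sigma A^jW).\]
\end{enumerate}
\end{proposition}

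\begin{proof}
(a) Choose $y>x(L)$ and $y'>x(R)$ with $y+y'=-\sigma$. Apply Lemma~\ref{lem:chess} with the labels $e^{-y}$ and $e^{-y'}$.

(b) We may assume that $LA^{-K}$ and $RA^{-K}$ are subcritical. Let $g^0$ be the limiting root function of a flat run. For a weight $w$ that is flat on the last $K/2$ cells of a caterpillar, put
\[Y(w)=\bigl(\Phi(w)+\tfrac12I((g^0)^2)\bigr)/f^0.\]
Join the roots of two such weighted caterpillars by an edge $\ed\sigma$ with $\sigma=O(\eps)$. By~\eqref{eq:edge} and Lemma~\ref{lem:local}, the result has
\[\Phi=f^0\bigl(Y(w)+Y(w')+\sigma\bigr)+O(\eps^2).\]
Thus Lemma~\ref{lem:flat} gives weights on $L$ and $R$ with $Y(w)\ge y-o(\omega)$ and $Y(w')\ge y'-o(\omega)$.

Again by~\eqref{eq:edge} and Lemma~\ref{lem:local}, appending a flat cell increases $E$ by a constant plus $O(\eps^2)$. The constant is $\nu w^0(A)$ by Lemma~\ref{lem:periodic}. So appending or deleting a flat cell changes $Y$ by $\pm\Delta+O(\eps^2)$. This gives a weight on the required caterpillar with $\Phi\ge f^0\omega-o(\omega)>0$.

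(c) Apply (b) with $R=L$, $y'=y$ and $j'=j$, first for $\sigma=-2(y+j\Delta-\omega)$ in the stated range. The proof of (b) only used $\sigma=O(\eps)$, so it covers this value of $\sigma$ in all cases.

(d) Let $y>x(L\ed\sigma A^jW)$, and join $L\ed\sigma A^jW$ to its mirror image by $\ed{-2y}$. The result is subcritical, and has the form $L\ed\sigma A^j\bar R$ with $R$ ending in $A^N$. By (b), we have $x(R)<-x(L)-\sigma-j\Delta+\omega$. So $L'\ed{\sigma'}\bar R$ is subcritical by (a). Making the same replacement at the other end gives $y>x(L'\ed{\sigma'}W)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first use Proposition~\ref{prop:cell} to show that a defect reduces the strength even when it is inserted one cell late. Fix $\eta\in(0,1)$ such that
\[e^{2\eta}\max\{\nu_{\ell+1},\nu'_\ell\}\le\nu-2\eta,\]
and assume that $\eps<\eta$. Put $C_1=\log(2/\eta)$ and $s_0=\Delta\min\{\frac14,\frac\eta{2C_1}\}$.

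\begin{lemma}\label{lem:defect}
\begin{enumerate}
\item[(a)] If $x(L\so)\le\eta$, then $x(LA\so)\le C_1$, and $x(LA\so\so A^j)<0$ for $0\le j\le2N$.
\item[(b)] If $x(L)<0$, then $x(LA^j\so)<0$ for $1\le j\le2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the entry $e^{-2\eta}$ to a set of spine edges of $A^\#$ whose removal leaves components contained in $A^{4N}$. The resulting matrix is a convex combination of $A^\#$ and the direct sum of these components. By Lemma~\ref{lem:short}, its norm is at most $\nu-c/N^2<\gamma$. We call such a graph a \emph{weakened run}. In each case below we apply Lemma~\ref{lem:chess} to a symmetric caterpillar, and check that all reflected pieces are subcritical.

(a) Write $A'=A'_\ell$, so that $A\so\so=\so A'$. Cut the double of $LA\so\so A^j$ as
\[L\so\mid A'\mid A^{2j}\mid\bar A'\mid\so\bar L.\]
Use the label $e^{2\eta}$ on $A'$ and $\bar A'$, and $e^{-2\eta}$ on the other pieces. If $j=0$, use labels $1$ at the centre. The end pieces give subcritical graphs since $x(L\so)<2\eta$. The piece $A'$ gives norm at most $e^{2\eta}\nu'_\ell<\gamma$, and $A^{2j}$ gives a weakened run. This proves the second assertion.

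For the first, join $LA\so$ to its mirror image with entry $\eta/2$. Cut after $L\so$ and at the mirror position as before, and cut at the centre with both labels $\eta/2$. Each inner piece is $A'$ without its last vertex. Its reflection is the sum of a graph of norm at most $e^{2\eta}\nu'_\ell$ and a matching with entries $\eta/2$, so it is subcritical.

(b) Cut the double of $LA^j\so$ as
\[L\mid A^{j-1}H_\ell\mid\bar H_{\ell+1}H_{\ell+1}\mid\bar H_\ell A^{j-1}\mid\bar L.\]
Use labels $1$ at the two outer cuts. At the inner cuts, use $e^{2\eta}$ on the central piece and $e^{-2\eta}$ on its neighbours. We obtain $L\bar L$, weakened runs, and a graph of norm at most $e^{2\eta}\nu_{\ell+1}$.
\end{proof}

Call a plain caterpillar $L$ a \emph{crossing} if it ends in $A^{2N}$ and $x(LA^{-1})<0\le x(L)$. By Proposition~\ref{prop:glue}(c) with $j=-1$, a crossing satisfies
\[0\le x(L)\le2\Delta.\]
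In particular, it is subcritical. Since $\sn{A^n}\to\nu>\gamma$, Lemma~\ref{lem:short} shows that some run is a crossing.

Given a crossing $L$, we extend it by the following rule. Let $i\ge0$ be least such that $x(L\ed{-s_0}A^i\so)\ge0$, and then let $j\ge0$ be least such that $x(LA^i\so\so A^j)\ge0$. Both exist because long runs are supercritical. Put
\[W=A^i\so\so A^j,\qquad P=A^i\so\so A^i,\qquad\Gamma(\sigma,\sigma')=L\ed\sigma P\ed{\sigma'}\bar L.\]

\begin{lemma}\label{lem:next}
We have $i,j\ge2N$, and $LW$ is a crossing. The largest $z$ for which $\Gamma(-z,-z)$ is supercritical satisfies $s_0\le z<2\Delta$. Moreover, $\Gamma(0,-2z-\kappa)$ is supercritical for some $\kappa\asymp N\Delta^2$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:defect}(b), applied to $LA^{-1}$, gives $i\ge2N$. The convex function $X(\sigma)=x(L\ed\sigma A^{i-1}\so)$ has $X(-s_0)<0$. Proposition~\ref{prop:glue}(d) and Lemma~\ref{lem:defect}(a) give
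\[X(-s_0+\Delta/2)\le x(L\ed{-s_0}A^i\so)\le C_1.\]
By convexity, $X(0)\le2C_1s_0/\Delta\le\eta$. So $j>2N$ by Lemma~\ref{lem:defect}(a), and $LW$ is a crossing.

The choice of $i$ makes $\Gamma(-s_0,-s_0)$ supercritical. Proposition~\ref{prop:glue}(d) gives $x(L\ed{-2\Delta}A^i\so)\le X(-s_0)<0$, so $\Gamma(-2\Delta,-2\Delta)$ is subcritical. This proves the bounds on $z$.

By continuity, $\Gamma(-z,-z)$ has norm $\gamma$. Take a symmetric maximiser $w$. It cannot vanish around the two marked edges, since it would then make $\Gamma(-2\Delta,-2\Delta)$ supercritical. By Lemma~\ref{lem:rigid}(c), we may assume that $w\asymp w^0$ on the $\lfloor N/2\rfloor$ cells on either side of each marked edge. The common value $f$ of $f_{uv}$ on these two edges then satisfies $f\asymp1$.

For $h>0$, let $\chi$ equal $1+h$ on $L$ and on the first vertex of $P$, fall linearly to $1$ over the first $\lfloor N/2\rfloor$ cells of $P$, and equal $1$ afterwards. Put $\kappa=hz$. Use the weight $\chi^2w$ on $\Gamma(0,-2z-\kappa)$, and test its matrix against the old matrix $U$, as in~\eqref{eq:test}. This gives
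\begin{align*}
\Phi(\chi^2w)&\ge2f(1+h)^2(e^{z/2}-1)+2f(e^{-(z+\kappa)/2}-1)-Ch^2/N\\
&\ge fhz-Ch^2/N.
\end{align*}
The last expression is non-negative for $h=cNz$ with $c$ small.
\end{proof}

The next lemma is (P3).

\begin{lemma}\label{lem:expand}
Suppose that $x(L')\le x(L)-s$, where $s\ge s_0$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] $L'P\bar{L'}$ is subcritical, and $x(L'W)\le x(LW)-s_0$.
\item[(ii)] $s\le3\Delta$, and $x(L'W)\le x(LW)-s-\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z'=z+\omega$ and $F_n(\sigma)=x(L\ed\sigma A^i\so\so A^n)$. The graph $\Gamma(0,-2z-\kappa)$ is supercritical and $\Gamma(-z',-z')$ is subcritical. Applying Proposition~\ref{prop:glue}(a) and (b) at the second marked edge gives
\[F_i(0)\ge y_1:=2z+\kappa-x(L),\qquad F_i(-z')<y_0:=z+2\omega-x(L).\]
Note that $y_0,y_1\in[-2\Delta,5\Delta]$. We claim that
\begin{equation}\label{eq:slope}
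F_j(0)-F_j(-z')\ge z'+\kappa/2.
\end{equation}

We use Proposition~\ref{prop:glue}(c) repeatedly. First, $F_{i+3}(0)\ge0$, so $j\le i+3$. If $j\ge i-20$, then
\[F_j(0)\ge y_1+(j-i)\Delta-\omega,\qquad F_j(-z')<y_0+(j-i)\Delta+\omega,\]
where the second bound holds because its failure would give $F_i(-z')\ge y_0$. Since $\omega=o(\kappa)$, this proves~\eqref{eq:slope}. If $j<i-20$, then $F_j(-z')<-10\Delta$. Otherwise $F_n(-z')\ge9\Delta$ for $n=j+20$, and inductively for all larger $n$, including $n=i$. As $F_j(0)\ge0$, we again have~\eqref{eq:slope}.

Suppose that $s\le z'+\omega$, so that $s\le3\Delta$. Proposition~\ref{prop:glue}(d), the convexity of $F_j$ and~\eqref{eq:slope} give
\[x(L'W)\le F_j(-s+\omega)\le F_j(0)-(s-\omega)\Bigl(1+\frac\kappa{2z'}\Bigr)\le x(LW)-s-\omega.\]
The last step uses $s-\omega\asymp z'$ and $\omega=o(\kappa)$. So (ii) holds.

If $s>z'+\omega$, then Proposition~\ref{prop:glue}(d) gives $x(L'A^i\so)\le x(L\ed{-z'}A^i\so)<0$. This is the first assertion of (i). The second follows from the previous paragraph with $s_0$ in place of $s$.
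\end{proof}

\begin{theorem}\label{thm:interval}
For every sufficiently small $\eps>0$, the number $\gamma=\nu-\eps$ is the norm of a plain forest.
\end{theorem}

\begin{proof}
Start with a run $L_0$ that is a crossing, and apply the rule repeatedly. This gives crossings $L_{m+1}=L_mW_m$ and words $P_m$. Let $L'_0=A$ be the last cell of $L_0$, and put $L'_{m+1}=L'_mW_m$. Then $L'_m$ is a final segment of $L_m$ whose length tends to infinity.

Since $\sn{A^2}<\nu$, we have $x(A)\le-c\le x(L_0)-s_0$. So Lemma~\ref{lem:expand} applies at every step. Alternative (ii) increases the separation $s$ by $\omega$ and requires $s\le3\Delta$. Hence alternative (i) occurs for infinitely many $m$.

For such an $m$, the graph $L_mP_m\bar L_m$ is supercritical, while its central part $L'_mP_m\bar{L'_m}$ and both copies of $L_m$ are subcritical. A minimal supercritical induced subgraph is connected, so it must contain the whole spine of one copy of $L'_m$. Its number $n$ of vertices can therefore be arbitrarily large. By Lemma~\ref{lem:light}, deleting a suitable vertex leaves a forest with norm in $[\gamma-2/\sqrt n,\gamma)$. The disjoint union of these forests has norm $\gamma$.
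\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on $\tau$ and parts (a) and (b) are Propositions~\ref{prop:tau}, \ref{prop:closed} and~\ref{prop:below}. Given $b>\tau$, Proposition~\ref{prop:cell} supplies a cell with $\nu\in(\tau,b)$, and Theorem~\ref{thm:interval} supplies an interval with right endpoint $\nu$. This proves (c). By (b), the set $\N\cap[0,\tau]$ has countably many limit points, so it is countable. The final assertions follow.
\end{proof}

\section{Remarks and open questions}\label{sec:questions}

The only numerical calculation in the proof is the bound in Proposition~\ref{prop:tau}, and the later arguments need only $\tau<\sqrt2$. The slow decay in Lemma~\ref{lem:tail} comes from the definition of $\tau$ itself, since faster decay would leave room for a leaf with a larger entry. On the other hand, the proof gives no explicit cell, and the lengths of our intervals depend on the cell. So it does not exclude gaps in $\N$ above $\tau$.

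\begin{question}
Is $[\tau,\infty)\subseteq\N$?
\end{question}

By Theorem~\ref{thm:main}, no half-line in $\N$ can start below $\tau$. A positive answer would complete the analogy with Shearer's theorem. For spectral radii, the threshold and the limit points below it are explicit algebraic numbers, which suggests a second question.

\begin{question}
Is there a closed formula for $\tau$? What is the second smallest limit point of $\N$?
\end{question}

\end{document}
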